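# Sharp finite basis theorems beyond Catalan semirings and inclines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev and Volkov proved that the Catalan semirings are finitely based. Wu extended their theorem on decreasing Catalan semirings to all finite ai-semirings satisfying both x + xy = x and x + yx = x. We determine exactly which sets of absorption laws force every finite ai-semiring satisfying them to be finitely based; either of these two laws alone suffices. We solve the finite basis problem for all finite semirings with identity in the variety generated by the Catalan semirings. We also give a finitely based six-element ai-semiring whose multiplicative semigroup is inherently nonfinitely based, and answer four questions of Gusev and Volkov.

## 1. Introduction

An *ai-semiring* is an algebra $(S;+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides. It is ordered by $a\le b\iff a+b=b$. The signature has no constants.

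A variety is *Cross* if it is finitely based, is generated by a finite algebra, and has finitely many subvarieties. A finite algebra is *strongly nonfinitely based* if it lies in no finitely based variety generated by a finite algebra of the same class. It is *inherently nonfinitely based* if it lies in no finitely based locally finite variety.

The *Catalan semirings* $\mathcal C_n$ and $\mathcal C_n^-$ consist of the extensive, respectively decreasing, order-preserving maps of an $n$-element chain, under pointwise maximum and composition. The $\mathcal C_n$ generate the variety $\mathfrak C$ defined by $x\le xy$ and $x\le yx$. The $\mathcal C_n^-$ generate the variety $\mathfrak I$ of *inclines*, defined by $xy\le x$ and $yx\le x$ [GV, Theorems 5.6, 5.11]. Put $\mathfrak C^\pm=\mathfrak C\vee\mathfrak I$.

### Previously known results

Gusev and Volkov [GV, §4] proved that $\mathcal C_n$, $\mathcal C_m^-$ and $\mathcal C_2\times\mathcal C_m^-$ are finitely based, and that $\mathcal C_n\times\mathcal C_m^-$ is not when $n,m\ge3$. They thereby obtained the first finitely based ai-semirings with nonfinitely based multiplicative semigroups. The smallest of these have 42 elements.

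Wu [Wu] then proved that every finite incline generates a Cross variety. The following questions of [GV] are not settled in [Wu].

1. Is $\mathcal C_3\times\mathcal C_2^-$ finitely based?
2. Is $\mathfrak C^\pm$ defined by the inequalities $w\le u+v$ with $u\preceq w\preceq v$? Here $\preceq$ is the subsequence order on words.
3. Is the pseudovariety generated by all Catalan semirings equational?
4. Does $\mathfrak I$ have countably or uncountably many subvarieties?

Shao and Yue [SY, Theorem 7.1] proved that finite *commutative* members of $\mathfrak C$ with identity are finitely based. Yue, Ren and Gao [YRG] found a nonfinitely based subvariety of $\operatorname{var}(\mathcal C_3\times\mathcal C_2^-)$. For the identities of the infinite min-plus incline, see [AEI, ZG].

Finally, let $S_7=\{1,a,\infty\}$, where $1$ is a multiplicative identity, $a^2=\infty$ is a multiplicative zero, and distinct elements sum to $\infty$. Wang, Yin and Wang [WYW] and Yue and Shao [YS] proved that every finite ai-semiring whose variety contains $S_7$ is nonfinitely based.

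### New results

An *absorption law* is an identity $x+u=x$, that is, $u\le x$, where $u\ne x$ is a word in any variables.

**Theorem 1.** Let $\Omega$ be any set of words different from $x$, and let $\mathcal A_\Omega$ be the variety of ai-semirings defined by $u\le x$ for $u\in\Omega$. The following are equivalent.

- (a) Every finite member of $\mathcal A_\Omega$ is finitely based.
- (b) Every finite member of $\mathcal A_\Omega$ generates a Cross variety.
- (c) Either some word of $\Omega$ contains $x$ at most once, or $\Omega$ contains both a word not beginning with $x$ and a word not ending with $x$ (possibly the same word).

Wu's theorem is the case $\Omega=\{xy,yx\}$. Theorem 1 also covers $\{xy\}$, $\{xy^k\}$ and $\{yx^kz\}$, and it cannot be extended to any further set of absorption laws. It also shows that Wu's hypothesis is needed only for two-element *divisors* (quotients of subsemirings).

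**Corollary 1.1.** A finite ai-semiring all of whose two-element divisors are inclines generates a Cross variety.

**Theorem 2.**

- (a) $\mathfrak C^\pm$ is defined by the inequalities $w\le u+v$ with $u\preceq w\preceq v$.
- (b) The pseudovariety generated by all Catalan semirings consists of all finite members of $\mathfrak C^\pm$.
- (c) Let $S\in\mathfrak C^\pm$ be finite with a multiplicative identity $1$. If $S$ satisfies $1\le x$ or satisfies $x^2\le x$, then it is finitely based. Otherwise it is strongly nonfinitely based.

In particular, for $n,m\ge2$ the product $\mathcal C_n\times\mathcal C_m^-$ is finitely based if $n=2$ and strongly nonfinitely based otherwise. This answers Questions 1–3. The negative half of (c) is a short deduction from the theorem on $S_7$.

**Theorem 3.** Let $A$ be the six-element ai-semiring of all order-preserving maps of a three-element chain that fix its least element, under pointwise maximum and composition. Then $A$ is finitely based.

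The semiring $A$ is $\mathcal C_3^-$ with one element adjoined. Its multiplicative semigroup is the monoid $A_2^1$, which is inherently nonfinitely based [Sa]. All semigroups with at most five elements are finitely based [T]. So Theorem 3 lowers the size 42 in [GV] to the least possible value, with the stronger, inherent form of nonfinite basability.

**Theorem 4.** There are $2^{\aleph_0}$ varieties of commutative inclines satisfying $x^2=x^3$.

This answers Question 4. These varieties are locally finite, so Wu's theorem does not extend to locally finite varieties of inclines.

## 2. Preliminaries

Words are nonempty unless stated otherwise or taken from a free monoid $Y^*$. A *polynomial* is a finite nonempty sum of words, identified with its set of summands. We write $c(U)$ for the set of variables of $U$.

Call an inequality $w\le V$ *linear* if $w$ is a word without repeated variables and $V$ is a polynomial. Every identity is equivalent to finitely many linear inequalities [GV, §3.4]. We also use Birkhoff's theorem that, for fixed $d$, the identities of a finite algebra in at most $d$ variables follow from finitely many of them [BS, §V.4].

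For $L\subseteq Y^+$, Polák's *syntactic semiring* $S(L)$ [Po] is the quotient of the semiring of polynomials over $Y$ in which
$$U\le U'\iff \text{for all }p,s\in Y^*,\quad pU's\subseteq L\ \Rightarrow\ pUs\subseteq L .$$
It is finite if $Y$ is finite and $L$ is regular.

**Lemma 2.1.** $S(L)$ satisfies a linear inequality $w\le V$ if and only if
$$p\,h(V)\,s\subseteq L\ \Longrightarrow\ p\,h(w)\,s\in L$$
for all $p,s\in Y^*$ and all substitutions $h$ of words over $Y$ for the variables.

*Proof.* Necessity is immediate. Conversely, substitute polynomials for the variables. Since $w$ has no repeated variable, each word in its image is $h(w)$ for some $h$ selecting one summand for each variable. Then $h(V)$ is contained in the image of $V$, and the condition applies. ∎

In particular, if $S(L)$ satisfies an inequality $w\le V$ over $Y$ and $V\subseteq L$, then $w\in L$.

## 3. Bounding the number of variables

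Fix $n,m\ge2$, and let $\mathcal K$ be the variety defined by
$$x^n\le x,\qquad x^{n+1}=x^n,\qquad (xy)^nx=(xy)^n,\qquad z(xy)^n=z(yx)^n, \tag{1}$$
$$zx_1\cdots x_m=\sum_{i=1}^{m-1}zx_1\cdots x_{i-1}(x_ix_{i+1})^nx_{i+2}\cdots x_m. \tag{2}$$

**Lemma 3.1.** A finite ai-semiring $S$ satisfying (1) satisfies (2) with $m=2|S|$.

*Proof.* If $s=sxy$, then $s=s(xy)^n=s(xy)^nx=sx$. So the sequence $z,zx_1,\dots,zx_1\cdots x_m$ never returns to a value it has left, and it changes at most $|S|-1$ times. Hence two consecutive steps leave it unchanged, and the corresponding summand of (2) equals the left side. Every summand is at most the left side because $x^n\le x$. ∎

The next proof builds on Wu's scheme of a normal form followed by two substitutions. In our setting, idempotent powers are not determined by their variables and need not lie below them. We therefore also classify variables by their role in the upper side of the inequality.

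**Proposition 3.2.** The variety $\mathcal K$ is locally finite. Moreover, there is $d$ with the following property. For every linear inequality $w\le V$ there are a finite set $E$ of inequalities, each in at most $d$ variables, and a polynomial $V'$ such that:

- within $\mathcal K$, the inequality $w\le V$ implies $E$, and $E$ implies $w\le V'$;
- each word of $V'$ arises from a word of $V$ by replacing some occurrences of variables $z$ by words $z^nq$, with $q$ a word over $c(w)\cup c(V)$.

*Proof.* All calculations are in $\mathcal K$.

*Blocks.* By (1), $u^np=u^n$ for every prefix $p$ of a word $u$. Comparing consecutive prefixes gives $u^nx=u^n$ for $x\in c(u)$. If $c(u)=c(v)$, it follows that
$$zu^n=z(u^nv^n)^n=z(v^nu^n)^n=zv^n.$$
For each finite nonempty set $B$ of variables, fix a word $u_B$ with $c(u_B)=B$, and call $[B]=u_B^n$ a *block*. For $x\in B$ we have $x[B]=x(u_Bx)^n=(xu_B)^nx=(xu_B)^n$. Therefore
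$$zu^n=z[c(u)],\qquad zx[B]=z[B]\quad(x\in B). \tag{3}$$

*Normal form.* Consider a product $x_0f_1\cdots f_r$, where $x_0$ is a variable and each $f_i$ is a variable or a block. If $r\ge m$, apply (2) to $x_0f_1\cdots f_m$ and replace $(f_if_{i+1})^n$ by $[c(f_if_{i+1})]$. This gives a sum of such products with $r-1$ in place of $r$.

Thus every word is a sum of *reduced* products, meaning those with $r<m$. Over a finite alphabet there are finitely many reduced products, so $\mathcal K$ is locally finite. If the word has no repeated variable, then in each resulting product the sets $\{x_0\},c(f_1),\dots,c(f_r)$ partition its variables.

*Compression.* Fix one of the reduced summands $w'=x_0f_1\cdots f_r$ of $w$. Let $[B_1],\dots,[B_t]$ be its blocks, and let $M$ be the set of its other variables. Then $t<m$ and $|M|\le m$. Put $B_0=c(V)\setminus c(w)$, and omit this set if it is empty.

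Take new variables $y,y_0,\dots,y_t$. Define three substitutions that fix $M$ and act on $z\in B_j$ by
$$\pi(z)=y_j,\qquad \sigma(z)=[B_j],\qquad \theta(z)=z^n[B_j].$$
By (3), $y\,\theta(u)=y\,\sigma(u)$ for every word $u$ over $c(w)\cup c(V)$.

Group the words of $V$ by their first letters: $V=\sum_z zR_z$. Here $R_z$ may be empty and may contain the empty word. The *type* of $z\in B_j$ consists of $j$ and the element $y\,\pi(R_z)$ of the $\mathcal K$-free algebra on $M\cup\{y,y_0,\dots,y_t\}$. If $R_z$ is empty, use a special symbol instead of this element. By local finiteness, the number of types is bounded in terms of $n$ and $m$.

Let $\rho$ fix $M$ and send every other variable to a chosen representative of its type. Then $\sigma\rho=\sigma$. Since $\sigma$ factors through $\pi$, we also have $y\,\sigma(R_z)=y\,\sigma(R_{\rho(z)})$. Consequently
$$\theta\rho(w')=x_0\,\sigma(f_1\cdots f_r)=w',$$
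and, for every $z$ with $R_z$ nonempty,
$$\theta\rho(zR_z)=\theta\rho(z)\,\sigma(R_z)=\theta\rho(z)\,\sigma(R_{\rho(z)})=\theta\bigl(\rho(z)R_{\rho(z)}\bigr)\le\theta(V).$$

The inequality $\rho(w')\le\rho(V)$ follows from $w\le V$ and has boundedly many variables. Applying $\theta$ to it gives $w'\le\theta(V)$. Let $E$ consist of these inequalities, one for each $w'$, and let $V'$ be the sum of the corresponding polynomials $\theta(V)$. ∎

## 4. Absorption laws: proof of Theorem 1

The implication (b)⇒(a) is trivial.

### (c) implies (b)

Let $S\in\mathcal A_\Omega$ be finite. Up to reversing multiplication, (c) leaves two cases:

- (i) some word of $\Omega$ does not begin with $x$, and some word does not end with $x$;
- (ii) $\Omega$ contains a word $xu'$ with $u'$ nonempty and $x\notin c(u')$.

In both cases some $u\in\Omega$ does not end with $x$. Substituting $x+y$ for its other variables gives $x^{|u|-1}y\le x$. Choose a large $n$ such that all $n$th powers in $S$ are idempotent. Then $S$ satisfies
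$$x^n\le x,\qquad x^ny\le x,\qquad x^ny\le x^n,$$
where the last follows by substituting $x^n$ for $x$ in the second. Hence $x^n\ge x^{n+1}\ge\dots\ge x^{2n}=x^n$, and
$$(xy)^n=x(yx)^ny\le x(yx)^n=(xy)^nx\le(xy)^n.$$
This proves the first three identities of (1).

In case (i) the reversed argument also applies. It gives $x(yx)^n=(yx)^n$, so $(xy)^n=(yx)^n$.

In case (ii), $ze\le z$ for every idempotent $e$. Put $e=(xy)^n$ and $f=(yx)^n$. Then $ex=e$ and $ey=exy=e$, so $ze=zef\le zf$. By symmetry $ze=zf$.

Thus (1) holds in both cases. By Lemma 3.1, for suitable $m$ the semiring $S$ lies in the subvariety $\mathcal K'$ of $\mathcal K$ defined by $x^ny\le x$. Within $\mathcal K'$, the polynomial $V'$ of Proposition 3.2 satisfies $V'\le V$, so $w\le V$ is equivalent to $E$.

Every subvariety of $\mathcal K'$ is therefore defined within $\mathcal K'$ by identities in $d$ variables. By local finiteness there are only finitely many of these up to equivalence. So $\mathcal K'$ has finitely many subvarieties, all finitely based, and (b) follows.

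### (a) implies (c)

Suppose (c) fails. Up to reversal, every word of $\Omega$ begins with $x$ and contains $x$ at least twice. We construct one finite nonfinitely based semiring satisfying all such laws. The use of large girth and chromatic number is in the spirit of [JRZ].

Let $G$ be a finite simple graph with vertex set $Z$, and let $a\notin Z$. For a word over $Z\cup\{a\}$ with exactly one $a$, its *pair* consists of its first letter and the letter following $a$. The pair is undefined if $a$ is first or last.

Let $L_G$ consist of all words with at least two $a$'s, together with all words with exactly one $a$ whose pair is an edge of $G$. This language is regular, so $S_G=S(L_G)$ is finite.

*Step 1: $S_G\in\mathcal A_\Omega$.* Suppose $pv_1s,\ pv_2s\in L_G$ with $v_1,v_2$ nonempty. Let $W=pv_1qv_2q's$, where $q,q'$ may be empty. If $W$ has fewer than two $a$'s, then it has exactly one, and this lies in $p$ or $s$. In that case $W$ has the same pair as $pv_1s$. So $W\in L_G$ in all cases.

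By Lemma 2.1, $S_G$ satisfies $x_1yx_2y'\le x_1+x_2$, and also the versions with $y$ or $y'$ or both omitted. These imply all the laws in question.

Now fix $r\ge3$. By Erdős [E], there is a finite graph $H$ without isolated vertices that has girth greater than $r$ and is not 3-colourable. Let $K_3$ be the triangle.

*Step 2: $S_H$ satisfies every linear inequality $w\le V$ of $S_{K_3}$ with $|V|\le r$.* Otherwise there are $p,s,h$ with $p\,h(V)\,s\subseteq L_H$ and $W=p\,h(w)\,s\notin L_H$. The pairs of the words of $p\,h(V)\,s$ give at most $r$ edges of $H$, which form a forest.

If $W$ has a pair, its entries are not adjacent; give them colour 3. Colour all remaining vertices with colours 1 and 2, properly on the forest. Replacing vertices by their colours sends $p\,h(V)\,s$ into $L_{K_3}$ and sends $W$ outside it. This contradicts Lemma 2.1.

*Step 3: some inequality holds in $S_{K_3}$ and fails in $S_H$.* List the vertices of $H$ as $z_1,\dots,z_k$, with $z_1,z_2$ nonadjacent. Consider
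$$w=z_1xz_2z_3\cdots z_k\ \le\ V=\sum z_ixz_j,$$
where the sum is over ordered pairs of adjacent vertices. It fails in $S_H$, as the substitution $x\mapsto a$ shows.

Suppose $p\,h(V)\,s\subseteq L_{K_3}$ but $W=p\,h(w)\,s\notin L_{K_3}$. Then $W$ and all words of $p\,h(V)\,s$ have exactly one $a$. It lies in no $h(z_i)$, because some edge of $H$ avoids $z_i$. There are three possibilities.

- If $h(x)$ does not end in $a$, then $W$ has the same pair as $p\,h(z_1xz_j)\,s$, for a neighbour $z_j$ of $z_1$.
- If $h(x)$ ends in $a$ and $p$ is nonempty, then $W$ has the same pair as $p\,h(z_jxz_2)\,s$, for a neighbour $z_j$ of $z_2$.
- If $h(x)$ ends in $a$ and $p$ is empty, then the first letters of the words $h(z_i)$ properly 3-colour $H$.

Each is a contradiction, so $S_{K_3}$ satisfies the inequality.

If $S_{K_3}$ were finitely based, it would have a finite basis of linear inequalities. For large $r$, the semiring $S_H$ would satisfy that basis by Step 2, contradicting Step 3. So (a) fails. ∎

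### Proof of Corollary 1.1

Choose $n$ such that all $n$th powers in $S$ are idempotent, and let $s\in S$. Suppose that $s^j\not\le s$ for all $j\ge2$. Then $\{s\}$ and its complement in the subsemiring generated by $s$ are the classes of a congruence, and the two-element quotient is not an incline. So $s^j\le s$ for some $j\ge2$. Iterating gives $s^{n+1}=s^{1+n(j-1)}\le s$.

Let $e$ be idempotent and $y\in S$. The element $g=(e+eye)^n$ satisfies $g\ge e+eye$ and $eg=ge=g^2=g$. The subsemiring $\{e,g\}$ must be an incline, so $g=e$ and $eye\le e$.

Next, $f=e+ey\ge e$ satisfies $ef=f^2=f$ and $fe=e$. The subsemiring $\{e,f\}$ must be an incline, so $f=e$ and $ey\le e$.

Hence $s^{n+1}\le s^n$, which forces $s^{n+1}=s^n$. Therefore $s^ny\le s^n\le s$, and symmetrically $ys^n\le s$. Apply Theorem 1 with $\Omega=\{x^ny,yx^n\}$. ∎

## 5. The variety of all Catalan semirings: proof of Theorem 2

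For $L\subseteq Y^+$, let ${\uparrow}L$ and ${\downarrow}L$ be its upward and downward closures in $(Y^+,\preceq)$. Lemma 2.1 gives $S({\uparrow}L)\in\mathfrak I$ and $S({\downarrow}L)\in\mathfrak C$. For finite $Y$, both languages are regular by Higman's lemma [H].

**(a)** If $u\preceq w\preceq v$, then $\mathfrak I$ satisfies $w\le u$ and $\mathfrak C$ satisfies $w\le v$. So $\mathfrak C^\pm$ satisfies $w\le u+v$.

Conversely, a linear inequality $w\le V$ of $\mathfrak C^\pm$ holds in $S({\uparrow}V)$ and $S({\downarrow}V)$. Hence $u\preceq w\preceq v$ for some $u,v\in V$, and $w\le V$ follows from $w\le u+v$.

**(b)** Let $S\in\mathfrak C^\pm$ be finite, and let $\varphi$ evaluate polynomials over the alphabet $Y=S$ in $S$. For $b\in S$ put $L_b=\{u\in Y^+:\varphi(u)\le b\}$. By (a), $L_b={\uparrow}L_b\cap{\downarrow}L_b$.

Suppose polynomials $U,U'$ have equal images in all $S({\uparrow}L_b)$ and $S({\downarrow}L_b)$. Then $U\subseteq L_b\iff U'\subseteq L_b$ for every $b$, so $\varphi(U)=\varphi(U')$. Thus $S$ divides a finite product of finite members of $\mathfrak I$ and $\mathfrak C$. These lie in the pseudovariety generated by the Catalan semirings [GV, Theorems 5.1, 5.7]. The reverse inclusion is clear.

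**(c)** There are three cases.

*Case 1: $S$ satisfies $x^2\le x$.* This case does not use the identity element. Choose $n\ge2$ with all $n$th powers idempotent. Then $x^{n+1}=x^n\le x$.

For $e=(xy)^n$, apply (a) to $e\preceq ex\preceq e^2$ and to $ex\preceq e^2\preceq e^2x$. This gives $ex=e$. By symmetry $x(yx)^n=(yx)^n$, so $(xy)^n=(yx)^n$. Hence $S\in\mathcal K$ for suitable $m$.

We have $ps\preceq pys\preceq ps\cdot qyt\cdot ps$. So (a) and $x^3\le x$ give
$$pys\le ps+qyt, \tag{4}$$
where any of the variables $p,s,q,t$ may be omitted, provided $p$ or $s$ remains. These finitely many laws show that if a word is at most $V$, it remains so after any variable of $V$ is inserted into it.

Suppose every linear inequality $w\le V$ of $S$ has $c(w)\subseteq c(V)$. Then (4) implies $V'\le V$ in Proposition 3.2. So (1), (2), (4) and the $d$-variable identities of $S$ form a basis, and $S$ is finitely based.

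Otherwise, take such an inequality with some $y\in c(w)\setminus c(V)$, and substitute $x$ for all its other variables. This gives $x^iyx^j\le x$ for some $i,j\ge0$. By (4), $S$ is an incline, and Theorem 1 applies.

*Case 2: $S$ satisfies $1\le x$.* Compare the commutative case in [SY]. We may assume $S$ is nontrivial. It lies in $\mathfrak C$, so for some $n$ it satisfies
$$x_1\cdots x_n=\sum_{i=1}^n x_1\cdots x_{i-1}x_{i+1}\cdots x_n$$
by [GV, Theorem 4.2, Corollary 5.4]. Modulo this identity it suffices to consider inequalities $w\le V$ of $S$ with $|w|<n$.

Delete from $V$ all variables outside $c(w)$, and discard words that become empty. Call the result $V_0$. It is nonempty, since otherwise $S$ would satisfy $w\le1$ and be trivial. Substituting the least element $1$ for the deleted variables shows that $S$ satisfies $w\le V_0$. Also $V_0\le V$ holds in $\mathfrak C$.

So the displayed identity, the laws of $\mathfrak C$, and the identities of $S$ in fewer than $n$ variables form a basis. Thus $S$ is finitely based.

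*Case 3: $S$ satisfies neither inequality.* By (a), $x^2\le x+x^j$ for $j\ge2$. So $S$ satisfies no inequality $x^j\le x$ with $j\ge0$, $j\ne1$. It therefore satisfies no inequality $x^j\le1$ with $j\ge1$.

Consider the subsemiring of $S^S$ generated by the constant function $1$ and the identity function $x$. Its elements are finite sums $\sum_{j\in J}x^j$. Such a sum equals $1$ only if $J=\{0\}$, and equals $x$ only if $J=\{1\}$. Hence evaluation at $a\in S_7$ is a well-defined homomorphism onto $S_7$. By [WYW, YS], $S$ is strongly nonfinitely based. ∎

For the statement about products, note that $\mathcal C_m^-$ satisfies $x^2\le x$ but not $1\le x$, while $\mathcal C_n$ satisfies $x^2\le x$ exactly when $n=2$.

## 6. The six-element semiring: proof of Theorem 3

Maps act on the right on the chain $\mathbf0<\mathbf1<\mathbf2$. Listing the images of $\mathbf1$ and $\mathbf2$, the elements of $A$ are
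$$0=(\mathbf0,\mathbf0),\quad \nu=(\mathbf0,\mathbf1),\quad \alpha=(\mathbf0,\mathbf2),\quad \beta=(\mathbf1,\mathbf1),\quad \varepsilon=(\mathbf1,\mathbf2),\quad \tau=(\mathbf2,\mathbf2).$$
The subsemiring $C=A\setminus\{\tau\}$ is the incline $\mathcal C_3^-$. The relations $\tau^2=\tau\nu\tau=\tau$, $\nu\tau\nu=\nu$ and $\nu^2=0$ identify the multiplicative monoid of $A$ with $A_2^1$.

The following facts are checked directly.

**(F1)** Every element except $\nu$ is idempotent, and $A$ satisfies $x^2\le x$. We have $\tau u\tau=\tau$ for $u\ne0$, and $u\tau u=u$ for $u\ne\varepsilon$. A product equals $\varepsilon$ only if all its factors do.

**(F2)** For $u\in C$ and $i=1,2$, put $\chi_i(u)=\varepsilon$ if $u$ fixes $\mathbf i$, and $\chi_i(u)=0$ otherwise. The maps $\chi_i$ are multiplicative, and
$$u^2=\chi_1(u)\beta+\chi_2(u)\alpha,\qquad u\beta u=\chi_1(u)\beta,\qquad u\alpha u=\chi_2(u)\alpha.$$

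**(F3)** The chains $B_\alpha=\{\alpha<\varepsilon<\tau\}$ and $B_\beta=\{\beta<\varepsilon<\tau\}$ are subsemirings. A product equals its first nonidentity factor in $B_\alpha$, and its last in $B_\beta$, if it has one. Since $\nu^2=\beta\alpha=0$, every subset $P\subseteq A$ with $0\notin PP$ lies in one of these chains.

Every variety of ai-semirings satisfying $x^2=x$ is finitely based [Pa]. Fix a finite basis $\Gamma$ of linear inequalities for $B_\alpha\times B_\beta$, and let $N$ exceed the number of variables in $\Gamma$ by 20.

Call an inequality *derivable* if it follows from the identities of $A$ in at most $N$ variables. By Birkhoff's theorem, it suffices to derive every linear inequality $w\le V$ of $A$.

### 6.1. A test for derivability

Fix such an inequality and put $X=c(w)$. Assigning $0$ to the other variables, we may discard all words of $V$ not over $X$. Evaluation in $\{\varepsilon,\tau\}$ then shows that $c(V)=X$. Write $1$ for the empty word, and put
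$$T=1+\sum_{x\in X}x.$$

Since $x^2\le x$, every word is derivably at most the sum of its variables. Moreover,
$$uqu\le u\quad\text{is derivable whenever }q\in c(u)^*. \tag{5}$$
Indeed, it suffices to treat the cases where $q$ is empty or is a variable $y$ with $u=u'yu''$. These are instances of identities in at most three variables. They hold in $A$: if $y\le\varepsilon$ then $uyu\le u^2\le u$, and if $y=\tau$ then $u\ne\varepsilon$ and $u\tau u=u$.

**Lemma 6.1.** Consider an inequality built by sums and products from $T$ and fewer than $N$ *pieces*, each a finite nonempty sum of elements of $X^*$. Assume neither side contains the empty word when expanded. It is derivable if, with the pieces regarded as independent variables, it is true in both of these situations:

- (I) $T=\tau$, and the pieces take arbitrary values in $A$;
- (II) $T=\varepsilon$, and the pieces take arbitrary values in $C$.

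*Proof.* Each piece has the form $U_j$, $1+U_j$ or $1$, where $U_j$ is a polynomial. Replace $U_j$ by a new variable $y_j$, replace $T$ by $1+y_0+\sum_jy_j$, and expand. The value of $\varepsilon+y_0+\sum_jy_j$ is $\varepsilon$ if all the variables lie in $C$, and $\tau$ otherwise. So we obtain an identity of $A$ in at most $N$ variables.

Now substitute $U_j$ for $y_j$ and $\sum_{x\in X}x$ for $y_0$. The latter sum derivably absorbs every $U_j$, so we recover the given inequality. ∎

### 6.2. The inequality $wTw\le V$ is derivable

For a nonempty list $F=(u_1,\dots,u_r)$ in $X^*$, put
$$t_F=(Tu_1Tu_2\cdots Tu_r)^2\,T .$$
In situation (I), $t_F$ equals $\tau$ if all $u_j\ne0$, and equals $0$ otherwise. In situation (II),
$$t_F=\chi_1(u_1\cdots u_r)\beta+\chi_2(u_1\cdots u_r)\alpha.$$

A consecutive sublist of any length can be treated as the single piece $u_iT\cdots Tu_j$. So Lemma 6.1, with at most five pieces, shows that swapping adjacent entries or merging equal adjacent entries does not change $u\,t_F\,u$, for any word $u$. It also shows that deleting an entry can only increase $u\,t_F\,u$.

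We may therefore regard $F$ as a finite nonempty set, and $u\,t_F\,u$ derivably decreases as $F$ grows. Also $u\,t_{\{1\}}\,u=uTu$ is derivable.

Suppose $wTw\le V$ is not derivable. By Zorn's lemma there is a maximal set $\mathcal F\subseteq X^*$ containing $1$ such that $w\,t_F\,w\le V$ is derivable for no finite nonempty $F\subseteq\mathcal F$. It has the following property.

**(∗)** Let $U\subseteq\mathcal F$ and $U'\subseteq X^*\setminus\mathcal F$ be finite. Then the inequality
$$w\,t_{G\cup U}\,w\ \le\ V+\sum_{v\in U'}w\,t_{G\cup\{v\}}\,w \tag{6}$$
cannot be derivable for all finite nonempty $G\subseteq\mathcal F$.

Indeed, by maximality, for large enough $G$ the right side is derivably at most $V$. Whenever we apply Lemma 6.1 below, the list $G$ counts as one piece.

First, $w\in\mathcal F$. This follows from (∗), because $w\,t_G\,w=w\,t_{G\cup\{w\}}\,w$ holds in (I), and holds in (II) by (F2).

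Next, the following implications hold in $A$:
$$pus\ne0\ \Rightarrow\ u\ne0;\qquad\qquad ps,\,q,\,r\ne0\ \Rightarrow\ pr\ne0\ \text{ or }\ qs\ne0. \tag{7}$$
For the second, if $\mathbf2p=\mathbf2$ then $pr\ne0$. Otherwise $\mathbf2p=\mathbf1$ and $\mathbf1s\ne\mathbf0$, so $qs\ne0$.

Both implications remain true for elements of $X^*$ when "$\ne0$" is replaced by "$\in\mathcal F$". To see this, let $U$ be the premises and $U'$ the conclusions of a supposed counterexample. Then (6), even without $V$, holds in (I) by (7). It holds in (II) by (7) applied to the images under $\chi_1$ and $\chi_2$. So it is derivable, contrary to (∗).

In particular, $\mathcal F$ is closed under taking factors, and so contains $X$. We now obtain a contradiction in each of two cases.

**Case 1: $\mathcal F\ne X^*$.** Consider the sets $q^{-1}\mathcal F=\{u:qu\in\mathcal F\}\subseteq\mathcal F$. By the second implication, any of them other than $\mathcal F$ is contained in every nonempty one. Choose $p,s\in\mathcal F$ with $ps\notin\mathcal F$. Then there are exactly three such sets:
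$$\varnothing\ \subset\ p^{-1}\mathcal F\ \subset\ \mathcal F.$$
Identify them with $\mathbf0<\mathbf1<\mathbf2$. Each $x\in X$ acts by $K\mapsto x^{-1}K$, which defines an evaluation $h:X\to A$.

For every word $u$, the words $u,\ pu,\ us,\ pus$ belong to $\mathcal F$ exactly when, respectively,
$$\mathbf2h(u)\ne\mathbf0,\qquad \mathbf1h(u)\ne\mathbf0,\qquad \mathbf2h(u)=\mathbf2,\qquad \mathbf1h(u)=\mathbf2.$$
The same rule works inside $A$. If $\bar p,\bar s\in A$ are nonzero and $\bar p\bar s=0$, then $\mathbf2\bar p=\mathbf1$ and $\mathbf1\bar s=\mathbf0\ne\mathbf2\bar s$. So each $\bar u\in A$ is determined in this way by which of $\bar u,\ \bar p\bar u,\ \bar u\bar s,\ \bar p\bar u\bar s$ are nonzero.

Since $h(p)\ne\varepsilon$ and $c(w)=X$, we have $h(w)\ne\varepsilon$. An element of $A$ other than $\varepsilon$ lies below a sum only if it lies below a summand. As $A$ satisfies $w\le V$, there is $v\in V$ with $h(w)\le h(v)$.

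Split the words
$$p,\ s,\ ps,\quad w,\ pw,\ ws,\ pws,\quad v,\ pv,\ vs,\ pvs$$
into $U\subseteq\mathcal F$ and $U'\subseteq X^*\setminus\mathcal F$. We test (6) with $v$ in place of $V$, using the pieces $p,s,w,v,G$.

- In (I), suppose the left side is nonzero. It then equals $w\tau w$, and $G$ and all members of $U$ are nonzero. If some member of $U'$ is nonzero, its summand also equals $w\tau w$. Otherwise, the rule above shows that the pieces $w,v$ have the values $h(w),h(v)$. Then $w\tau w=w\le v$.
- In (II), the summand for $ps\in U'$ suffices, because $p,s\in U$ and the $\chi_i$ are multiplicative.

So (6) is derivable, contrary to (∗).

**Case 2: $\mathcal F=X^*$.** Put
$$L=\{u\in X^+:\ u\,t_F\,u\le V\text{ is derivable for some finite nonempty }F\subseteq X^*\}.$$
Then $w\notin L$. We use Lemma 2.1 to show that $S(L)$ satisfies $\Gamma$.

Let $u\le u_1+\dots+u_r$ arise from a member of $\Gamma$ by substituting words and multiplying by left and right contexts. Let $P$ consist of the substituted words and the two contexts. With the members of $P$ and an arbitrary list $G$ as pieces, test
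$$u\,t_{G\cup PP}\,u\le\sum_j u_j\,t_G\,u_j.$$

- In (I), if the left side is nonzero, then the values of $P$ lie in one of the chains $B_\alpha,B_\beta$. Hence $u\le u_j$ for some $j$, and $u\tau u\le u_j\tau u_j$.
- In (II), $t_{G\cup PP}$ is an idempotent below every piece. It therefore lies below every summand on the right, and it lies above the left side.

So this inequality is derivable. If all $u_j\in L$, taking $G$ large enough gives $u\in L$. Thus $S(L)$ satisfies all identities of $B_\alpha\times B_\beta$.

Let $z$ be a product of all the words of $V$. Each word $u$ of $VzV$ has $c(u)=X$, so $uTu\le u\le V$ is derivable by (5) and $x^2\le x$. Hence $VzV\subseteq L$.

Finally, $w\le VzV$ holds in both chains. If $w=\tau$, then some $v\in V$ has value $\tau$, and $vzv=\tau$. If $w=\varepsilon$, then all variables have value $\varepsilon$. Otherwise $w$ is the least element of the chain.

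So $S(L)$ satisfies $w\le VzV$, which gives $w\in L$, a contradiction. This proves that $wTw\le V$ is derivable.

### 6.3. The inequality $w\le V$ is derivable

We use the following rule.

**(R)** Suppose $u\le w$ and $U\le V$ are derivable. Suppose also that $u\le U$ is built from fewer than $N$ pieces and holds for all values of the pieces in $C$. Then $u\le V$ is derivable.

Indeed, $u\le U+uTu$ is derivable by Lemma 6.1, since $u\le u\tau u$ in $A$. Also $uTu\le wTw\le V$ is derivable.

We prove by induction on $|m|$ that $p^2ms^2\le V$ is derivable for every factorization $w=pms$ with $m$ nonempty. Taking $p$ and $s$ empty will finish the proof. Note that $p^2ms^2\le w$ is always derivable.

*Base: $m=x$ is a variable.* Assign $\alpha$ to the variables of $p$, $\nu$ to $x$, and $\beta$ to the variables of $s$. This is possible because $w$ has no repeated variable. Then $w\ne0$, so some $v\in V$ is nonzero. Following the point $\mathbf2$ through $v$ shows that $v=qxr$ or $v=qr$, with $q\in c(p)^*$ and $r\in c(s)^*$.

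For $q'\in c(p)^*$ and $r'\in c(s)^*$, put
$$u(q',r')=pq'p\;x\;sr's.$$
By (5), $u(q',r')\le w$ is derivable. Since $C$ is an incline, $u(q,r)\le v$ holds in $C$ with the pieces $p,q,x,s,r$. So $u(q,r)\le V$ is derivable by (R).

If $p=p'yp''$, then $pq'p\le pq'yp$ holds for all values of $p',y,p'',q'$ in $C$. Indeed, either $p=\nu$ and the left side is $0$, or $p=p^2\le yp$. Thus (R) allows us to delete the last letter of the first argument of $u(\cdot,\cdot)$. The same applies to the second argument. Deleting all letters one at a time gives $u(1,1)=p^2xs^2\le V$.

*Step: $m=m_1m_2$ with both factors nonempty.* In $C$ we have
$$p^2m_1m_2s^2\le(pm_1)^2m_2s^2+p^2m_1(m_2s)^2.$$
To check this, follow a point that the left side does not send to $\mathbf0$. If it is at $\mathbf2$ after $p^2m_1$, then $p$ and $m_1$ fix $\mathbf2$, and the first summand gives the same image. If it is at $\mathbf1$, then $m_2$ and $s$ fix $\mathbf1$, and the second summand gives the same image.

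By induction both summands are derivably at most $V$. Rule (R) completes the proof. ∎

## 7. Varieties of inclines: proof of Theorem 4

For $l\ge2$, consider
$$\gamma_l:\qquad x_1\cdots x_l\le v_1+\dots+v_l,$$
where $v_i$ is obtained from $x_1\cdots x_l$ by replacing $x_{i+1}$ with $x_i^2$, indices being taken modulo $l$. Cyclic inequalities of a similar kind are used for tropical semirings in [AEI].

For $k\ge3$, take the alphabet $\{a_j:j\in\mathbb Z/k\}$. Let $L_k$ consist of the words that, for some $j$, contain $a_j$ at least twice and contain every letter except possibly $a_{j+1}$. This language is closed under permuting and inserting letters. So $S(L_k)$ is a commutative incline.

**Claim.** $S(L_k)$ satisfies $\gamma_l$ if and only if $l\ne k$.

The substitution $x_i\mapsto a_i$ shows that $\gamma_k$ fails. Conversely, suppose $\gamma_l$ fails. By Lemma 2.1 there is a word $W=pu_1\cdots u_ls\notin L_k$, with all $u_i$ nonempty, such that each word $W_i$ obtained by replacing $u_{i+1}$ with $u_i^2$ lies in $L_k$.

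Suppose $W$ omits a letter $a_{j+1}$. Then so does every $W_i$. Hence every $W_i$ contains all the other letters and contains $a_j$ at least twice. Since $W\notin L_k$, it contains $a_j$ only once. But each $W_i$ then has more occurrences of $a_j$ than $W$, so every $u_i$ contains $a_j$. This is impossible because $l\ge2$.

So $W$ contains every letter, and it contains each exactly once since $W\notin L_k$. The word $W_i$ omits exactly the letters of $u_{i+1}$ and repeats exactly those of $u_i$. Therefore all the $u_i$ are single letters, and $u_i=a_j$ implies $u_{i+1}=a_{j+1}$. They are distinct and close up into a cycle, so $l=k$. This proves the claim.

Each $S(L_k)$ satisfies $\gamma_2$, which is $x_1x_2\le x_1^3+x_2^3$. Being an incline, it therefore satisfies $x^2=x^3$.

For $J\subseteq\{3,4,\dots\}$ and $l\ge3$, the variety generated by $\{S(L_k):k\in J\}$ satisfies $\gamma_l$ exactly when $l\notin J$. These $2^{\aleph_0}$ varieties are distinct. There can be no more, since there are only countably many identities. ∎
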